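\documentclass[aps,prd,10pt,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\MP}{M_{\mathrm P}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\begin{document}
\title{Non-perturbative primordial black hole abundance in dilaton-extended two-field Starobinsky inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study primordial black hole production in the dilaton extension of Starobinsky inflation without expanding the dilaton around a background and without assuming Gaussian or spherical density perturbations. The curvature perturbation is a nearly logarithmic function of the modulus of a Gaussian field, and its one-point distribution has an exponential tail. For maps of this type we prove explicit upper and lower bounds on the probability that the smoothed density contrast exceeds the collapse threshold. The bounds determine the tail of the density contrast, which is doubly exponential and hence lighter than any Gaussian. With the inflationary dynamics treated at leading order, we find that the two published dark matter benchmarks yield a dark matter fraction below $10^{-10}$ at their claimed peak masses and above. A slower transition into a steeper valley does reach the observed dark matter density, with a spectral index $0.966\lesssim n_{\mathrm s}\lesssim0.976$.
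\end{abstract}
\maketitle

\section{Introduction}

Primordial Black Holes (PBHs) of asteroid mass are a candidate for the Cold Dark Matter (CDM) \cite{Carr}. Only about one Hubble patch in $10^{15}$ has to collapse, so their abundance is set by the far tail of the smoothed density contrast.

Gundhi, Ketov and Steinwachs \cite{GKS} proposed to generate the required perturbations by coupling a dilaton to both operators of Starobinsky's $R+R^2$ model. The dilaton turns tachyonic during inflation, as in the waterfall transition of hybrid inflation \cite{Linde}. They found parameters for which PBHs make up most of the CDM. Their calculation replaces the dilaton by a homogeneous stochastic amplitude, as in \cite{RSG}, and treats the fluctuations around it as linear and Gaussian. Because of the $\mathbb Z_2$ symmetry, these fluctuations are as large as the amplitude itself, and neither step is controlled.

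The non-linear curvature perturbation of a symmetric waterfall is known to be a logarithmic time delay \cite{MSW,GS,Lyth}. It has an exponential one-point tail \cite{EGV,MT1}, which is usually taken to enhance PBH formation. Collapse, however, depends on a smoothed quantity \cite{TV,DLR}. The standard non-Gaussian prescription evaluates the compaction function on the spherically symmetric part of the underlying Gaussian field \cite{Biagetti,Gow}. The compaction function has recently been used, under spherical symmetry, for tachyonic instabilities \cite{ZH} and for a waterfall with a symmetry-breaking bias \cite{PX}. Lattice simulations show that spatial averaging changes the distribution \cite{MT2}, but they do not sample probabilities of order $10^{-15}$. The lack of an analytic treatment of windowed non-Gaussian fields was pointed out in \cite{Allegrini}.

In this paper we keep the window function, the full non-linear map and all multipoles of the Gaussian field. We bound the collapse probability from both sides and determine its tail. To our knowledge, neither has been done before for this type of non-Gaussianity. These statistical results are proved exactly. Their application to the model uses slow-roll, WKB and separate-universe approximations, which we state as they enter. No simulations are involved.

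The paper is arranged as follows. Sect.~\ref{Model} defines the model, and Sect.~\ref{Stages} derives its curvature perturbation. Sect.~\ref{PBH} states the bounds and the tail law. We apply them to CDM in Sect.~\ref{Results} and conclude in Sect.~\ref{Concl}. The derivations and a comparison with the numerical results of \cite{GKS} are given in the appendices.

\section{The Model}\label{Model}

In the Einstein frame the model contains the scalaron $\hat\chi$ and the dilaton $\varphi$. The field space metric is $\mathrm d\hat\chi^2+F^{-1}\mathrm d\varphi^2$ with $F=\exp(\sqrt{2/3}\,\hat\chi/\MP)$, and the potential is \cite{GKS}
\begin{align}
\hat W=\frac{\lambda\varphi^4+3\MP^2(m_0^2+\zeta\varphi^2)(1+\xi\varphi^2/\MP^2-F)^2}{4F^2}.
\end{align}
We trade the three dimensionless couplings for
\begin{align}
\alpha=\frac{8\zeta\MP^2}{m_0^2},\qquad F_{\mathrm c}=1+\frac{16\xi}{\alpha},\qquad \Lambda=\frac{\lambda\MP^2}{3\xi^2m_0^2}.
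\end{align}
In the variables $X=\xi\varphi^2/[\MP^2(F-1)]$ and $p=2(F-1)/(F_{\mathrm c}-1)$ the potential factorizes exactly,
\begin{align}
\hat W=\tfrac34m_0^2\MP^2(1-F^{-1})^2\,w,\qquad w=\Lambda X^2+(1+pX)(1-X)^2 .
\end{align}
We take $\Lambda>3$. The line $X=0$ becomes a ridge at $F=F_{\mathrm c}$, where $p=2$. Two valleys then branch off at the positive root of
\begin{align}
3pX^2+2(\Lambda+1-2p)X=2-p,\qquad\text{so that}\qquad X\le\frac{2-p}{2(\Lambda-3)}.\label{valley}
\end{align}
Let $n$ count efolds forward from the critical point. In slow roll, $\mathrm dF/\mathrm dn=-\frac23F\,\mathrm d\ln\hat W/\mathrm d\ln F$. This equals $-\frac43F/(F-1)$ on the ridge. In a valley it is larger by the factor
\begin{align}
\frac1\kappa=1+s,\qquad s=\frac{F\,p\,X(1-X)^2}{2w}.\label{kappa}
\end{align}
We neglect the dilaton's share $(X+\mathrm dX/\mathrm d\ln F)^2/(6\xi X)$ of the kinetic term, which is at most at the percent level below. Near the transition we also drop relative corrections of order $1/F$.

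\section{Three stages of the inflationary dynamics}\label{Stages}

\subsection{Stage 1: Starobinsky inflation}

For $F>F_{\mathrm c}$ the dilaton stays at the origin. If the pivot scale of the Cosmic Microwave Background (CMB) exits at $F_*$, then $n_{\mathrm s}\approx1-8/(3F_*)$, and the CMB amplitude fixes $m_0$.

\subsection{Stage 2: Linear growth of the dilaton}

On the ridge $F_{\mathrm c}-F=4n/3$, and the canonical field $\psi=\varphi/\sqrt F$ has squared mass $-\alpha nH^2$. With $k$ in units of $aH$ at $n=0$, its modes obey
\begin{align}
\psi_k''+3\psi_k'+(k^2e^{-2n}-\alpha n)\psi_k=0.\label{mode}
\end{align}
Define $\nu^2=9/4+\alpha n$ and $\mu=\nu-3/2$, so that $n=\mu(\mu+3)/\alpha$. Each mode has one turning point $n_k$, where $k=\nu_ke^{n_k}$. Soon afterwards it grows at the common rate $\mu$. Up to a slowly varying prefactor,
\begin{align}
\psi(n,\mathbf x)=\sigma_{\mathrm c}\,e^{\Phi(\mu)/\alpha}\,g(\mathbf x),\qquad \Phi(\mu)=\tfrac23\mu^3+\tfrac32\mu^2 .\label{psi}
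\end{align}
Here $g$ is a homogeneous, isotropic Gaussian field with zero mean and unit variance. We write its spectral density as $S(k)\propto e^{-2D(k)}$ and its power spectrum as $\cP_g=k^3S/2\pi^2$. In the WKB approximation, Appendix~\ref{AppA} shows that $D$ is concave in $k^2$ and that
\begin{align}
\frac{\nu_k^2}{\sqrt{\nu_k^2+\alpha\ln2}}\le\frac{\mathrm dD}{\mathrm d\ln k}\le\frac{\nu_k^2}{\sqrt{\nu_k^2+\alpha/2}},\qquad
D(k_2)-D(k_1)\le\frac{2}{3\alpha}\Big[(\nu_k^2+\alpha/2)^{3/2}\Big]_{k_1}^{k_2}\label{slope}
\end{align}
for $k_2>k_1$. In particular, $D\simeq\frac23\sqrt\alpha\,(\ln k)^{3/2}$ at large $k$.

\subsection{Stage 3: Fall into the valley}

A given patch leaves the ridge when $|\psi|$ reaches the valley value $\psi_{\mathrm v}=\MP\sqrt{X/\xi}$. By \eqref{psi} this happens when
\begin{align}
\Phi(\mu)=\alpha(L+Y),\qquad Y(\mathbf x)=-\ln|g(\mathbf x)|,\qquad L=\ln(\psi_{\mathrm v}/\sigma_{\mathrm c}).\label{fall}
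\end{align}
For the parameters used below, $L\approx10$--$12$. An increment $\mathrm dY$ delays the fall by $\mathrm dY/\mu$. One efold on the ridge advances $F$ as much as $\kappa$ efolds in the valley. The $\delta N$ formula therefore gives the curvature perturbation
\begin{align}
\cR(\mathbf x)=h\big(Y(\mathbf x)\big),\qquad h'(Y)=\frac{1-\kappa}{\mu},\label{map}
\end{align}
with $\kappa$ and $\mu$ evaluated at the local time of the fall. This is the time delay of \cite{GS}, multiplied by the conversion factor $1-\kappa$.

Equation \eqref{map} is the leading term for large $L$. It omits the slow dependence of the settling transient on the time of the fall, and the cores of the temporary domain walls. We expect these to change $h'$ by roughly $10\%$, but we have not proved an error bound. Appendix~\ref{AppD} provides an independent check.

Since $h'$ varies slowly, one has locally $\cR\approx-A\ln|g|$ with constant $A$. We also need a global bound on $h'$. Using $w\ge(1-X)^2$ and \eqref{valley} in \eqref{kappa} gives $s\le(F/F_{\mathrm c})^2\,4n/[3(\Lambda-3)]$. With $(F_{\mathrm c}/F)^2\ge1+8n/(3F_{\mathrm c})$ this becomes
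\begin{align}
\frac1{h'}=\mu\Big(1+\frac1s\Big)\ge b\mu+\frac{3\alpha(\Lambda-3)}{4(\mu+3)}\ge\sqrt{3\alpha b(\Lambda-3)}-3b=:\frac1{A_+},\qquad b=1+\frac{2(\Lambda-3)}{F_{\mathrm c}}.\label{Aplus}
\end{align}

\section{PBH dark matter from inflation}\label{PBH}

\subsection{PBH formation}

We keep the collapse criterion of \cite{GKS}, so that the comparison isolates the statistics. The density contrast smoothed on the scale $R$ has Fourier modes $\frac49(kR)^2e^{-k^2R^2/4}\cR_{\mathbf k}$, and a PBH forms if $\delta_R>\delta_{\mathrm c}=0.25$. For the masses of interest, the mass fraction $\beta$ and the CDM fraction $F_{\mathrm{PBH}}$ are
\begin{align}
\beta=20\,\E\big[(\delta_R-\delta_{\mathrm c})_+^{0.36}\big],\qquad
\frac{\mathrm dF_{\mathrm{PBH}}}{\mathrm d\ln M_{\mathrm H}}\approx\frac{0.5\,\beta}{k_{\mathrm{eq}}R},\label{FPBH}
\end{align}
with $k_{\mathrm{eq}}\approx0.01\,\mathrm{Mpc}^{-1}$ and horizon mass $M_{\mathrm H}\approx3.3\times10^{17}M_\odot(k_{\mathrm{eq}}R)^2$. In position space,
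\begin{align}
\delta_R=-\frac89\int\mathrm d^3y\,\cK(y)\,\cR(R\mathbf y),\qquad\cK=\pi^{-3/2}(2y^2-3)e^{-y^2}.
\end{align}
The kernel satisfies $\int\cK=0$ and $\int\cK\ln y=1$. Its positive and negative parts $\cK_\pm$ have the same weight $c=4\pi^{-1/2}(3/2e)^{3/2}=0.925$. Writing $\langle\cdot\rangle_\pm$ for the averages with weights $\cK_\pm/c$,
\begin{align}
\delta_R=\frac{8c}{9}\big(\langle\cR\rangle_--\langle\cR\rangle_+\big).\label{inout}
\end{align}
Collapse thus requires $|g|$ to be small over most of the inner ball $y^2<3/2$. The exponential tail $e^{-\cR/A}$ of the one-point distribution comes instead from thin layers around the surfaces $g=0$.

\subsection{PBH abundance}

Let $g$ be a homogeneous Gaussian field with zero mean and unit variance, and let $\cR=h(-\ln|g|)$ with $0\le h'\le A$. The following statements involve no further approximation. They are proved in Appendices~\ref{AppB} and \ref{AppC}.

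\medskip\noindent\textbf{Upper bound.} For any length $\ell$, let $\ln\eta^2$ be the average of $\ln[\ell^{-3}S(k)]$ over the cube $|k_i|\le\pi/\ell$, and let $\cN=c(R/\ell)^3/\cK_-(0)\approx1.717(R/\ell)^3$. Then, for every $u\ge3$,
\begin{align}
\Prob\Big\{\delta_R>\frac{8c}{9}A\Big[\ln\frac{\sqrt{2u}}{\eta}+1.29+\frac u\cN\Big]\Big\}\le4e^{-u}.\label{upper}
\end{align}
If $\ln S$ is convex in $k^2$, as in Stage 2, then $\eta^2\ge(2/\pi)\cP_g(\pi/\ell)$.

\medskip\noindent\textbf{Lower bound.} Let $\mathbb Q$ be another zero-mean Gaussian law for $g$, with $\mathrm d\mathbb Q/\mathrm d\Prob\le1/\omega$ and local variance $\sigma_Q^2(\mathbf x)$ bounded away from $0$ and $\infty$. Then, for every $\tau>0$,
\begin{align}
\Prob\Big\{\delta_R>\E_{\mathbb Q}\delta_R-\frac89A\tau\Big\}\ge\frac{\omega\,\tau^2}{\tau^2+4.3}.\label{lower}
\end{align}
For $h=AY$ one has $\E_{\mathbb Q}\delta_R=\frac89A\int\cK\ln\sigma_Q$.

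\medskip\noindent\textbf{Tail law.} Suppose that $S\propto e^{-2D}$ is isotropic, continuous and positive, with $D(k)\sim D_0(\ln k)^a$ and $a>1$. Suppose also that either $h=AY$, or $h$ is bounded below and $h\sim h_0Y^\gamma$ at large $Y$ with $0<\gamma\le1$. Then, at fixed $R$ and as $\delta\to\infty$,
\begin{align}
\ln\big[-\ln\Prob(\delta_R>\delta)\big]\sim3\ln k_\delta,\qquad\text{where}\qquad\frac{8c}9\,h\big(D(k_\delta)\big)=\delta.\label{tail}
\end{align}

For the spectrum of Stage 2 and constant $A$, the right-hand side is $4.48\,[\delta/(A\sqrt\alpha)]^{2/3}$. For the map \eqref{map} with constant $\kappa$, equation \eqref{fall} gives $h(D(k))\sim(1-\kappa)\ln k$.\footnote{This map is bounded below, since no patch falls before the critical point. Making its slope finite near $\mu=0$ changes $\delta_R$ by a bounded amount and does not affect \eqref{tail}.} The parameter $\alpha$ then drops out, and
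\begin{align}
\Prob(\delta_R>\delta)=\exp\Big\{-\exp\Big[\Big(\frac{27}{8c}+o(1)\Big)\frac{\delta}{1-\kappa}\Big]\Big\},\qquad\frac{27}{8c}\approx3.65.\label{gumbel}
\end{align}
Hybrid inflation that ends at the waterfall corresponds to $\kappa=0$.

The law \eqref{gumbel} has a simple interpretation. To hold the inner ball on the ridge for $\Delta n$ further efolds, the fresh fluctuations must be suppressed in of order $e^{3\Delta n}$ Hubble volumes. A spherically symmetric $g$ misses this cost: it makes the linear compaction function proportional to $rg'/g$, a ratio of Gaussian variables with a power-law tail. Since \eqref{gumbel} is asymptotic, we use only \eqref{upper} and \eqref{lower} at the physical threshold.

The upper bound also covers a biased field, $\cR=h(-\ln|\bar g+g|)$, once $\sqrt{2u}$ is replaced by $\sqrt{2u}+\sqrt e\,|\bar g|$.

\section{Results}\label{Results}

\subsection{The published benchmarks}

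The two viable CDM benchmarks of \cite{GKS} have $m_0=1.18\times10^{-5}\MP$ and $\lambda=10^{-5}$. Their remaining parameters are listed in Table~\ref{tab}. In linear theory the curvature spectrum is proportional to $\cP_g$. The log-normal widths $\Delta_{\mathrm p}$ fitted in \cite{GKS} therefore fix the peak height $\cP_g(k_{\mathrm p})\approx1/(\sqrt{2\pi}\Delta_{\mathrm p})$. We locate $k_{\mathrm p}$ by setting the lower slope in \eqref{slope} equal to $3/2$. We then bound $\cP_g(\pi/\ell)$ from below with the last inequality of \eqref{slope}.

\begin{table}[h]
\begin{tabular}{lcc}
\hline\hline
 & Window I & Window II\\\hline
$\xi,\ \ \zeta$ & $38,\ \ 3.30\times10^{-10}$ & $36,\ \ 2.29\times10^{-10}$\\
$k_{\mathrm p}$ in $\mathrm{Mpc}^{-1}$, $\ \Delta_{\mathrm p}$ \cite{GKS} & $3.0\times10^{15},\ \ 0.592$ & $3.7\times10^{12},\ \ 0.636$\\
$F_{\mathrm{PBH}}$ found in \cite{GKS} & $0.69$ & $0.5$\\
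$\alpha,\ \ F_{\mathrm c},\ \ \Lambda$ & $19.0,\ \ 33.1,\ \ 16.6$ & $13.2,\ \ 44.8,\ \ 18.5$\\
$A_+$ from \eqref{Aplus} & $0.0312$ & $0.0370$\\
$\nu_k^2$ at $k_{\mathrm p}$ and at $\pi/\ell$ & $6.68,\ \ 31$ & $5.80,\ \ 23$\\
$\pi/(\ell k_{\mathrm p})$ & $7.75$ & $7.33$\\
upper bound on $\ln(1/\eta)$ & $4.12$ & $3.40$\\
$\cN$ at $R=1.5/k_{\mathrm p}$ & $87$ & $74$\\
threshold in \eqref{upper} for $u=70$ & $0.223$ & $0.247$\\
\hline\hline
\end{tabular}
\caption{The upper bound \eqref{upper} for the CDM benchmarks of \cite{GKS}.}\label{tab}
\end{table}

Both thresholds lie below $\delta_{\mathrm c}$, and they decrease with $R$. Hence
\begin{align}
\Prob(\delta_R>\delta_{\mathrm c})\le4e^{-70}\approx1.6\times10^{-30}\qquad\text{for all }R\ge1.5/k_{\mathrm p}.
\end{align}
This range contains $R\approx1.8/k_{\mathrm p}$, where the variance used in \cite{GKS} is largest. Applying \eqref{upper} for all $u\ge70$ gives $\beta<4\times10^{-29}$. By \eqref{FPBH}, these scales contribute
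\begin{align}
F_{\mathrm{PBH}}<10^{-10}.\label{nogo}
\end{align}

Two points separate \eqref{nogo} from the result of \cite{GKS}. First, their stochastic background is only about half of the root mean square of their mode functions, which overestimates the variance (Appendix~\ref{AppD}). Second, the exponential tail does not compensate for this. A single point exceeds the required contrast $9\delta_{\mathrm c}/8c\approx0.3$ in $\cR$ with probability of order $e^{-8}$ in Window II, so a one-point estimate would predict a large overproduction.

The bound is sensitive to the slope. If $A_+$ were $10\%$ larger, \eqref{nogo} would still hold in Window I, while $u=40$ would give $F_{\mathrm{PBH}}<0.1$ in Window II. For $R\ge2/k_{\mathrm p}$, the choice $\nu_k^2=20$ and $u=45$ gives $F_{\mathrm{PBH}}<10^{-3}$ in Window II even if $A_+$ is $20\%$ larger.

\subsection{PBHs as CDM from a slower transition}

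By \eqref{map}, a larger $A$ requires a slower instability and a steeper valley. Consider
\begin{align}
\alpha=1,\qquad\Lambda=4,\qquad F_{\mathrm c}=80,\label{point}
\end{align}
which corresponds to $\xi\approx5$. The local index $-\frac12\,\mathrm d\ln\cP_g/\mathrm d\ln k\approx\mu_k=\nu_k-3/2$ now changes by only about $1/6$ per efold on the scales of interest. We work to leading order in this running. Then \eqref{slope} gives
\begin{align}
\cP_g\approx\sqrt{\frac{\alpha}{3\pi}}\;e^{-2\Phi(\mu_k)/\alpha},\qquad\sigma_{\mathrm c}^2\approx\sqrt{\frac{3\pi}{\alpha}}\Big(\frac H{2\pi}\Big)^2 .
\end{align}
Let $q$ be the wavenumber with $\mu_q=3/2$, so that $\cP_g(q)\approx4\times10^{-6}$. A Gaussian integration around $\mu_k=1$ gives
\begin{align}
\lambda_2:=\E(\partial_1g)^2\approx\tfrac13\sqrt{5\pi}\,e^{17/12}q^2\cP_g(q)\approx5.4\,q^2\cP_g(q).
\end{align}

We define $\mathbb Q$ by multiplying $g(0)$ by $\varepsilon_0<1$ and $\nabla g(0)$ by $\varepsilon_1<1$. The part of $g$ that is independent of these four variables is left unchanged. With $\rho(r)$ the correlation function of $g$,
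\begin{align}
\omega=\varepsilon_0\varepsilon_1^3,\qquad\sigma_Q^2=T+\varepsilon_0^2\rho^2+\varepsilon_1^2\frac{\rho'^2}{\lambda_2},\qquad T=1-\rho^2-\frac{\rho'^2}{\lambda_2}.
\end{align}
For a local index between $1$ and $2$, the leading part of $T$ is the variance of $g(\mathbf x)-g(0)-\mathbf x\cdot\nabla g(0)$. Thus
\begin{align}
T(r)\approx\cP_g(q)(qr)^3\int_0^\infty\frac{\mathrm dt}{t^4}\int_0^1\mathrm dv\,\big|e^{itv}-1-itv\big|^2=\frac\pi{12}\cP_g(q)(qr)^3 .
\end{align}
The integrand is centered in $\ln t$ at $t\approx2.7$, so we choose $qR=2.7$. This gives $T(R)\approx2\times10^{-5}$ and $\int\cK\ln\sqrt T=3/2$.

Next we set $\varepsilon_0=0.05\sqrt{T(R)}$ and $\varepsilon_1=0.1\sqrt{T(R)/\lambda_2R^2}$, for which $\omega\approx10^{-8}$. Using $|\rho|\le1$ and $|\rho'|\le\lambda_2r$,
\begin{align}
\int\cK\ln\sigma_Q\ge\frac32-\frac12\int\cK_-\ln\Big(1+\frac{0.0025}{y^3}+\frac{0.01}{y}\Big)>1.46 .
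\end{align}

These configurations have $Y\approx6$, and $H\approx4\times10^{-6}\MP$ gives $L\approx12$. From \eqref{fall}, they fall at $\mu=2.41$ and $n=13$. There $p=1.56$, $X=0.104$ and $s=4.2$, so that $A\approx0.33$. Shifting $Y$ by $\pm2$ changes $A$ by about $5\%$, and we use the logarithmic law with this slope. With $\tau=0.1$, the bound \eqref{lower} yields
\begin{align}
\Prob(\delta_R>0.39)\gtrsim10^{-11}.\label{yes}
\end{align}

The typical fall occurs at $n\approx10$. Integrating $\frac34(1-1/F)\,\kappa\,\mathrm dF$ along the valley adds about $20$ efolds. If the pivot scale $0.05\,\mathrm{Mpc}^{-1}$ exits $55$ efolds before the end of inflation, then $F_*\approx113$ and $n_{\mathrm s}\approx0.976$. The scale $R$ exits at $n\approx7$ and has $M_{\mathrm H}\sim10^{22}\,$g. The Hubble radius at $n=13$ corresponds to about $10^{17}\,$g. Equations \eqref{FPBH} and \eqref{yes} then give $F_{\mathrm{PBH}}\gtrsim10^4$. The approximations thus have a margin of four orders of magnitude in probability and more than $50\%$ in threshold.

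Now we increase $\Lambda$ at fixed $\alpha$. We adjust $F_{\mathrm c}$ to keep the number of efolds after the critical point fixed, and $m_0$ to keep the CMB amplitude fixed. Along this family $F_{\mathrm{PBH}}$ varies continuously. For large $\Lambda$ one has $h'=O(1/\Lambda)$, and \eqref{upper} makes $F_{\mathrm{PBH}}$ negligible. Therefore
\begin{align}
F_{\mathrm{PBH}}=1\qquad\text{for some }\Lambda>4.
\end{align}
Along the family, $n_{\mathrm s}$ moves from $0.976$ to the Starobinsky value $0.966$. This interval is compatible with the Planck result $0.9649\pm0.0042$ \cite{Planck} at its lower end, and with the combined ACT result $0.974\pm0.003$ \cite{ACT} at its upper end. Related ways of raising the Starobinsky tilt with a second field are discussed in \cite{WKY,CLR}.

\section{Conclusions}\label{Concl}

The perturbations generated by a symmetric waterfall have an exponential one-point tail, but their smoothed density contrast has the doubly exponential tail \eqref{tail}. Neither the Gaussian approximation nor the spherical prescription reproduces this. The bounds \eqref{upper} and \eqref{lower} control the collapse probability at finite threshold without either assumption.

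In the dilaton-extended Starobinsky model, the published benchmarks do not provide the CDM at their claimed masses. The model does reach the CDM density for $\zeta\approx m_0^2/(8\MP^2)$, below the range $\zeta\gtrsim m_0^2/\MP^2$ considered in \cite{GKS}. Mild waterfalls are known to overproduce PBHs unless the potential is tuned or fields are added \cite{KT,TY}. Here the factor $1-\kappa$ regulates the amplitude, and the same steepening of the valley raises $n_{\mathrm s}$.

Several questions remain open. Our bounds do not fix the value of $\Lambda$ at which $F_{\mathrm{PBH}}=1$, nor the mass distribution there. We have therefore not shown that this point satisfies the microlensing and evaporation constraints. The benchmark bound does not cover $R<1.5/k_{\mathrm p}$. Finally, the threshold $\delta_{\mathrm c}$ is calibrated on spherical profiles, whereas the configurations behind \eqref{yes} are not spherical. A higher threshold would strengthen \eqref{nogo}, and the existence argument applies to thresholds below about $0.39$. It would be interesting to determine the threshold for these configurations in numerical relativity.

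\appendix

\section{Derivation of the dilaton spectrum}\label{AppA}

With $\psi_k=e^{-3n/2}v_k$, equation \eqref{mode} becomes $v_k''=(\nu^2-k^2e^{-2n})v_k$. For the Bunch--Davies state, the WKB connection formula gives at late times
\begin{align}
|v_k|^2\approx\frac1{2\nu}\exp\Big(2\int_{n_k}^n\sqrt{\nu^2-k^2e^{-2n'}}\,\mathrm dn'\Big)=|v_0|^2e^{-2D(k)}.
\end{align}
We differentiate with respect to $k$ and set $n'=n_k+t$, which yields
\begin{align}
\frac{\mathrm dD}{\mathrm d\ln k}=\nu_k^2\int_0^\infty\frac{e^{-2t}\,\mathrm dt}{\sqrt{1-e^{-2t}}}\Big(\nu_k^2+\frac{\alpha t}{1-e^{-2t}}\Big)^{-1/2}.\label{Dint}
\end{align}
The measure in front of the bracket has unit mass. The function $t/(1-e^{-2t})$ is at least $1/2$ and has mean $\ln2$ in this measure. The first fact gives the upper slope in \eqref{slope}, and the second gives the lower slope by Jensen's inequality. The upper slope integrates to the stated form because $\mathrm d\ln k=(1/\nu_k+2\nu_k/\alpha)\,\mathrm d\nu_k$.

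Finally, $\mathrm dD/\mathrm dk^2$ equals $\frac12e^{-2n_k}$ times the integral in \eqref{Dint}. Both factors decrease with $k$, so $D$ is concave in $k^2$.

\section{Derivation of the upper bound}\label{AppB}

We combine two tools from the theory of Gaussian processes: successive conditioning to control negative moments \cite{Berman,BDFZ}, and the use of prediction errors for small-ball estimates \cite{Weber}. The latter rests on the multidimensional Szeg\H o theorem \cite{HL}. It states that, for a stationary field on $\mathbb Z^3$ with spectral density $f$, the variance of the error in predicting one site from all lexicographically earlier sites is the geometric mean of $f$ over the torus.

Set $g_0=\sqrt{2u/e}$, $U=\ln_+(g_0/|g|)$ and $V=\ln_+(|g|/g_0)$. We compare $\cR$ at each point with its value at $|g|=g_0$. Since $0\le h'\le A$, equation \eqref{inout} gives
\begin{align}
\delta_R\le\frac{8c}9A\big(\langle U\rangle_-+\langle V\rangle_+\big).\label{UV}
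\end{align}

\textit{Outer region.} A standard normal variable $Z$ satisfies $\E|Z|^{2u}\le\sqrt2\,(2u/e)^u$. By Jensen's inequality, $\E e^{2u\langle V\rangle_+}\le\E e^{2uV}\le1+\sqrt2$. Hence
\begin{align}
\Prob\big(\langle V\rangle_+>\tfrac12\big)\le(1+\sqrt2)e^{-u}.\label{out}
\end{align}

\textit{Inner region.} Restrict $g$ to any translate of the lattice $\ell\mathbb Z^3$. The spectral density of the restricted field is a sum of non-negative aliased terms, one of which is $\ell^{-3}S$. By Szeg\H o's theorem, $g$ at a site has conditional variance at least $\eta^2$, given any set of earlier sites. Also $\eta\le1$ by Jensen's inequality.

Whatever the conditional mean, the conditional probability of $|g|<x$ is then at most $x/\eta'$, where $\eta'=\sqrt{\pi/2}\,\eta\le g_0$. Thus $\min(|g|,g_0)/\eta'$ stochastically dominates a uniform variable on $[0,1]$. For $0\le\theta<1$,
\begin{align}
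\E\big[e^{\theta U}\,\big|\,\text{earlier sites}\big]\le\frac{(g_0/\eta')^\theta}{1-\theta}.\label{onesite}
\end{align}

Choose $\theta(\mathbf x)=\cK_-(x/R)/\cK_-(0)$. Then $\cN\langle U\rangle_-=\ell^{-3}\int\theta U\,\mathrm d^3x$, which is the average of $\sum_j\theta(\mathbf x_j)U(\mathbf x_j)$ over lattice translates. By H\"older's inequality, $\ln\E\exp$ of an average is at most the average of $\ln\E\exp$. Applying \eqref{onesite} site by site in each translate gives
\begin{align}
\ln\E e^{\cN\langle U\rangle_-}\le\cN\ln\frac{g_0}{\eta'}-\ell^{-3}\int\ln(1-\theta)\,\mathrm d^3x .
\end{align}
We expand the logarithm and use $\theta\le e^{-5y^2/3}$ in all terms beyond the first. The last contribution is then at most
\begin{align}
\cN\Big[1+\frac{(3\pi/5)^{3/2}}{1.717}\sum_{j\ge2}j^{-5/2}\Big]<1.515\,\cN .
\end{align}
Since $\ln\sqrt{\pi/2}>0.225$, Markov's inequality gives
\begin{align}
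\Prob\Big(\langle U\rangle_->\ln\frac{g_0}\eta+1.29+\frac u\cN\Big)\le e^{-u}.\label{in}
\end{align}
This estimate holds for any $g_0\ge\eta'$. Combining \eqref{UV}, \eqref{out} and \eqref{in} proves \eqref{upper}.

The mean of $k^2$ over the cube is $\pi^2/\ell^2$, so for convex $\ln S$ the bound on $\eta$ follows from Jensen's inequality. For a biased field, \eqref{in} is unchanged, and \eqref{out} holds with $g_0=|\bar g|+\sqrt{2u/e}$ by Minkowski's inequality.

\section{Derivation of the lower bound and the tail law}\label{AppC}

\textit{Lower bound.} Under $\mathbb Q$, the variable $g(\mathbf x)$ is distributed as $\sigma_QZ$. Therefore $\mathrm{Var}\,h(Y)\le A^2\,\mathrm{Var}\ln|Z|=A^2\pi^2/8$ at each point. Minkowski's inequality gives
\begin{align}
\mathrm{Var}_{\mathbb Q}\,\delta_R\le\big(\tfrac89A\big)^2(2c)^2\frac{\pi^2}8<4.3\big(\tfrac89A\big)^2 .
\end{align}
By Cantelli's inequality, the event in \eqref{lower} has $\mathbb Q$-probability at least $\tau^2/(\tau^2+4.3)$. The claim follows from $\Prob\ge\omega\mathbb Q$. For $h=AY$, the constant $\E\ln|Z|$ drops out of the mean because $\int\cK=0$.

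\textit{Tail law, upper estimate.} Let $\ell\to0$ and $u=\cN$. Then $\ln u\sim3\ln(1/\ell)$ and $\ln(1/\eta)\sim D(1/\ell)\gg\ln u$. For $h=AY$, the threshold in \eqref{upper} is $\frac{8c}9h(D(1/\ell))[1+o(1)]$.

In the second case, $\langle\cR\rangle_+$ is bounded below. For any $\theta>0$, Jensen's inequality gives $\langle\cR\rangle_-\le(1+\theta)h_0\langle Y_+\rangle_-^\gamma+\text{const}$. Then \eqref{in} with $g_0=2$ leads to the same threshold. In both cases $\ln(-\ln\Prob)\ge3\ln k_\delta\,[1+o(1)]$.

\textit{Tail law, lower estimate.} Fix a small $\theta>0$, let $\varepsilon=e^{-t}\to0$, and take $\mathrm d\mathbb Q\propto\exp(-\langle g^2\rangle_-/2\varepsilon^2)\,\mathrm d\Prob$. Write $g(\mathbf x)=(v_{\mathbf x},\Xi)$, with $\Xi$ white noise and $|v_{\mathbf x}|=1$. The operator $B=\langle v\otimes v\rangle_-$ has eigenvalues $b_i\ge0$ that sum to one. Under $\mathbb Q$, the covariance of $\Xi$ is $(1+B/\varepsilon^2)^{-1}$. With $G=\sum_i\ln(1+b_i/\varepsilon^2)$ we obtain
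\begin{align}
\omega=e^{-G/2},\qquad\frac{\varepsilon^2}{1+\varepsilon^2}\le\sigma_Q^2\le1,\qquad\langle\sigma_Q^2\rangle_-=\sum_i\frac{\varepsilon^2b_i}{\varepsilon^2+b_i}\le\varepsilon^2G.\label{Q}
\end{align}

To bound $G$, define $q$ by $(1-\theta)D_0(\ln q)^a=t$. The modes with $k>q$ carry a variance $o(\varepsilon^2)$. On the inner ball, of radius $r_0=\sqrt{3/2}\,R$, a plane wave with $k\le q$ differs from its Taylor polynomial of degree below $d=\lceil e^2qr_0\rceil$ by at most $(qr_0)^d/d!\le e^{-d}=o(\varepsilon)$. These polynomials span at most $d^3$ dimensions. Hence all but the largest $d^3$ eigenvalues sum to $o(\varepsilon^2)$, and
\begin{align}
G\le d^3\ln(1+\varepsilon^{-2})+1,\qquad\ln G\le3\ln q\,[1+o(1)]=o(t).\label{G}
\end{align}

Next, let $\mathbf x$ lie at least $\theta R$ outside the inner ball. Take a bump function $f$ supported within $\theta R$ of $\mathbf x$, with $f(\mathbf x)=1$ and a Fourier transform that decays at least like $e^{-\sqrt k}$. Since $\int|\hat f|^2/S\,\mathrm d^3k$ is finite, $f(\mathbf x')=(v_{\mathbf x'},\Xi_f)$ for a vector $\Xi_f$ whose norm does not depend on $\mathbf x$. Since $f$ vanishes on the ball, $B\Xi_f=0$. The Cauchy--Schwarz inequality then gives $\sigma_Q(\mathbf x)\ge1/|\Xi_f|$, uniformly in $\varepsilon$.

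We can now estimate the mean, using $\E_{\mathbb Q}h(Y)=h(-\ln\sigma_Q)+O(1)$. By \eqref{Q}, \eqref{G} and Markov's inequality, $-\ln\sigma_Q\ge t-o(t)$ on a part of the inner ball of weight at least $1-\theta$. Elsewhere $-\ln\sigma_Q\ge0$. In the outer region, $-\ln\sigma_Q$ is bounded, except in a shell of weight $O(\theta)$ where it is at most $t+1$. Therefore
\begin{align}
\E_{\mathbb Q}\delta_R\ge\frac{8c}9\,h(t)\,[1-O(\theta)-o(1)].
\end{align}
By \eqref{lower} with $\tau=1$, a value of this size is exceeded with $-\ln\Prob\le G/2+O(1)$. Inserting \eqref{G} and letting $\theta\to0$ gives $\ln(-\ln\Prob)\le3\ln k_\delta\,[1+o(1)]$. This completes the proof of \eqref{tail}.

\section{Comparison with the published peak amplitude}\label{AppD}

Linearizing \eqref{map} around a homogeneous value $\bar\psi$ gives a peak with integrated amplitude $A_{\mathrm p}=A^2\,\E\psi^2/\bar\psi^2$. We evaluate this for Window II with the background prescription of \cite{GKS}. We read their noise $H/2\pi$ as that of the canonical field and use it as the unit of $\psi$.

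Their variance obeys $(\bar\psi^2)'=\frac23\alpha n\bar\psi^2+1$. It starts from zero at $n=-3/(2\alpha)$, and the stochastic stage ends when the two terms are equal. For $\alpha=13.2$ this happens at $n=0.25$, with $\bar\psi=0.67$ and $\bar\psi'=1.49$. The growing solution of \eqref{mode} at $k=0$ is $e^{-3n/2}\mathrm{Bi}(\nu^2/\alpha^{2/3})$, and its argument is $1.0$ at that moment. Matching gives the coefficient $1.15$.

The root mean square of the mode functions is the same solution multiplied by
\begin{align}
2\pi\Big(\frac{\pi I}{2\alpha^{1/3}}\Big)^{1/2},\qquad I=\int\frac{\mathrm d^3k}{(2\pi)^3}e^{-2D}\approx\frac{\sqrt{2\pi}\,\Delta_{\mathrm p}}{2\pi^2}\,k_{\mathrm p}^3e^{-2D(k_{\mathrm p})}.
\end{align}
Here $k_{\mathrm p}=3.15$, and integrating the two slopes in \eqref{slope} gives $1.19\le D(k_{\mathrm p})\le1.35$. The coefficient therefore lies between $2.1$ and $2.5$, and $\E\psi^2/\bar\psi^2\approx3.4$--$4.6$.

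The typical fall has $\mu\approx5.1$ and $s\approx0.22$, so that $A\approx0.035$. This predicts $A_{\mathrm p}\approx0.0042$--$0.0056$, in agreement with the value $0.00485$ obtained numerically in \cite{GKS}. The agreement supports our slope $A$. The non-linear variance $\pi^2A^2/8\approx0.0015$ is about three times smaller.

\begin{thebibliography}{99}
\bibitem{Carr} B.~Carr, K.~Kohri, Y.~Sendouda and J.~Yokoyama, arXiv:2002.12778.
\bibitem{GKS} A.~Gundhi, S.~V.~Ketov and C.~F.~Steinwachs, arXiv:2011.05999.
\bibitem{Linde} A.~D.~Linde, Phys.\ Rev.\ D \textbf{49}, 748 (1994).
\bibitem{RSG} L.~Randall, M.~Solja\v ci\'c and A.~H.~Guth, Nucl.\ Phys.\ B \textbf{472}, 377 (1996).
\bibitem{MSW} D.~Mulryne, D.~Seery and D.~Wesley, arXiv:0911.3550.
\bibitem{GS} A.~H.~Guth and E.~I.~Sfakianakis, arXiv:1210.8128.
\bibitem{Lyth} D.~H.~Lyth, arXiv:1201.4312.
\bibitem{EGV} J.~M.~Ezquiaga, J.~Garc\'ia-Bellido and V.~Vennin, arXiv:1912.05399.
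\bibitem{MT1} T.~Murata and Y.~Tada, arXiv:2507.22439.
\bibitem{TV} Y.~Tada and V.~Vennin, arXiv:2111.15280.
\bibitem{DLR} V.~De Luca and A.~Riotto, arXiv:2201.09008.
\bibitem{Biagetti} M.~Biagetti, V.~De Luca, G.~Franciolini, A.~Kehagias and A.~Riotto, arXiv:2105.07810.
\bibitem{Gow} A.~D.~Gow \emph{et al.}, arXiv:2211.08348.
\bibitem{ZH} H.-X.~Zhang and M.~Huang, arXiv:2604.20063.
\bibitem{PX} S.~Pi and A.~Xiong, arXiv:2606.29796.
\bibitem{MT2} T.~Murata and Y.~Tada, arXiv:2603.04850.
\bibitem{Allegrini} S.~Allegrini, A.~J.~Iovino, G.~Perna and H.~Veerm\"ae, arXiv:2606.28296.
\bibitem{Planck} Y.~Akrami \emph{et al.} (Planck), arXiv:1807.06211.
\bibitem{ACT} T.~Louis \emph{et al.} (ACT), arXiv:2503.14452.
\bibitem{WKY} X.~Wang, K.~Kohri and T.~T.~Yanagida, arXiv:2506.06797.
\bibitem{CLR} J.~A.~R.~Cembranos, J.~Luque and J.~Rubio, arXiv:2607.15354.
\bibitem{KT} M.~Kawasaki and Y.~Tada, arXiv:1512.03515.
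\bibitem{TY} Y.~Tada and M.~Yamada, arXiv:2306.07324.
\bibitem{Berman} S.~M.~Berman, Indiana Univ.\ Math.\ J.\ \textbf{23}, 69 (1973).
\bibitem{BDFZ} R.~Basu, A.~Dembo, N.~Feldheim and O.~Zeitouni, arXiv:1709.06760.
\bibitem{Weber} M.~J.~G.~Weber, arXiv:1104.2786.
\bibitem{HL} H.~Helson and D.~Lowdenslager, Acta Math.\ \textbf{99}, 165 (1958); W.~Rudin, \emph{Fourier Analysis on Groups} (Interscience, 1962), Chap.~8.
\end{thebibliography}
\end{document}
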